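\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\begin{document}
\title[Closed-form solutions of the Kudryashov-Sinelshchikov equation]{Pole Rigidity and Closed-Form Solutions for the (1+3)-Kudryashov-Sinelshchikov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the viscous Kudryashov-Sinelshchikov equation in $(1+3)$ dimensions we determine every solution which is rational in $x$ and finitely many exponentials $e^{k_ix}$, or which has an elliptic $x$-derivative. The number of poles and the dependence upon $t,y,z$ are unrestricted. Apart from polynomials in $x$, all these solutions are given by one formula with one pole per period. The formula contains elliptic waves with a saddle-shaped front and a modulus which varies in time. There are no rational lumps and no multi-solitons. A recently studied $(1+2)$-dimensional reduction is shown to pass the Painlev\'e test only when it is the Kadomtsev-Petviashvili equation, and all its viscous cases with nonpolynomial solutions of the above kinds are found.
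\end{abstract}

\maketitle

\section{Introduction}

Kudryashov and Sinelshchikov \cite{KS} described long three-dimensional waves in a bubbly liquid by the equation
\begin{equation}\label{1.1}
\Big(u_t+\Big(1+\frac{\mu_3}{\mu_1}\Big)uu_x+\frac{\mu_2}{2\mu_1}u_{xxx}-\frac{\mu_4}{2\mu_1}u_{xx}\Big)_x+\frac{\mu_5^2}{2}u_{yy}+\frac{\mu_6}{2}u_{zz}=0 .
\end{equation}
They computed the obstruction to the Painlev\'e test \cite{WTC} for zero viscosity, $\mu_4=0$, and stated that the viscous equation fails the test as well. For $\mu_4\neq0$ they gave travelling waves inherited from the Korteweg-de Vries-Burgers equation; see also \cite{Chukkol,Kud,Parkes}. Such solutions come from an ansatz, which cannot tell whether others exist. Classifications based upon Laurent series, such as \cite{Eremenko}, concern ordinary differential equations. Recently Halder, Seshadri, Paliathanasis and Leach \cite{HSPL} reduced (\ref{1.1}) by a symmetry containing an arbitrary function $c(t)$. Their main assertion is that the reduced equation passes the Painlev\'e test, which they read as a sign of integrability.

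We show that this assertion holds only when $\mu_4=0$ and $c$ is constant. We then use the obstructions to the test to classify the closed-form solutions of the full viscous equation, with no symmetry assumed.

Let $\mu_1\mu_2\mu_5\mu_6(\mu_1+\mu_3)\ne0$. In the variables
\[
-\frac{\mu_1+\mu_3}{6\mu_2}\,u,\qquad \frac{\mu_2}{2\mu_1}\,t,\qquad \sqrt{\frac{\mu_2}{\mu_1\mu_5^2}}\;y,\qquad \sqrt{\frac{\mu_2}{\mu_1\mu_6}}\;z,
\]
again called $u,t,y,z$, and with $p=(y+iz)/2$, $q=(y-iz)/2$, equation (\ref{1.1}) becomes
\begin{equation}\label{1.2}
(u_t+u_{xxx}-12uu_x+5\kappa u_{xx})_x+u_{pq}=0,\qquad \kappa=-\frac{\mu_4}{5\mu_2}.
\end{equation}
The point $(t,p,q)$ lies in a polydisc $D\subset\C^3$, which we shrink when convenient. A meromorphic function $u$ on $\C\times D$ is of \emph{closed form} if
\begin{itemize}
\item[(E)] it is rational in $x,e^{k_1x},\dots,e^{k_nx}$, the $k_i$ and the coefficients being holomorphic in $D$; or
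\item[(W)] some derivative $\partial_x^mu$ is elliptic in $x$, with periods holomorphic in $D$.
\end{itemize}
The usual Hirota-type expressions for solitons, breathers, lumps, rogue waves and their interactions are of type (E). Below, $\wp$ and $\zeta$ are the Weierstrass functions, degenerate cases included.

\begin{theorem}\label{main}
Let $\kappa\neq0$. The closed-form solutions of (\ref{1.2}) which are not polynomials in $x$ are exactly the functions
\begin{equation}\label{1.3}
u=\wp(\xi;g_2,g_3)-\kappa\,\zeta(\xi;g_2,g_3)+\frac{\psi_p\psi_q-\psi_t-\kappa^2-\kappa^3\xi}{12},\qquad \xi=x-\psi,
\end{equation}
where $g_2(t)$, $g_3(t)$ and $\psi(t,p,q)$ satisfy
\begin{gather}
\dot g_2=-72\kappa g_3-4\kappa^3g_2,\qquad \dot g_3=-4\kappa g_2^2-6\kappa^3g_3,\label{1.4}\\
\psi_{pq}=0,\qquad \psi_{pp}\psi_{qq}=\kappa^6-12\kappa^2g_2.\label{1.5}
\end{gather}
\end{theorem}

A polynomial solution has degree at most two, since otherwise the leading term of $(u^2)_{xx}$ cannot cancel. Thus it is $ax^2+bx+e$ with $a_{pq}=72a^2$, $b_{pq}=72ab-2a_t$ and $e_{pq}=24ae+12b^2-b_t$.

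We study solutions through the motion of their poles, as was done for integrable equations in \cite{AMM,CC,Krichever}. There any number of poles per period occurs, whereas here viscosity leaves only one. Weierstrass functions with moving invariants are known to solve the heat and Burgers equations \cite{BB}. To our knowledge they have not been found before for (\ref{1.1}).

Section 2 contains the singularity analysis and two reductions. In Section 3 we prove that the list in Theorem \ref{main} is complete. Section 4 gives our conclusions.

\section{Singularities of Equation (\protect\ref{1.1})}

Put $u=U(\xi,t,p,q)$ with $\xi=x-\psi(t,p,q)$, and write
\[
w=\psi_p\psi_q-\psi_t,\qquad h=\psi_{pq},\qquad \mathcal D=\partial_t-\psi_q\partial_p-\psi_p\partial_q .
\]
With a prime for $\partial_\xi$, equation (\ref{1.2}) reads
\begin{equation}\label{2.1}
F''+(\mathcal D-h)U'+U_{pq}=0,\qquad F=U''-6U^2+5\kappa U'+wU .
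\end{equation}
At a pole the terms $U''''$ and $6(U^2)''$ must balance, so that $U=\sum_{j\ge0}u_j\xi^{j-2}$ with $u_0=1$. Then $F=\sum F_j\xi^{j-4}$, where
\begin{equation}\label{2.2}
F_j=(j-2)(j-3)u_j-6\sum_iu_iu_{j-i}+5\kappa(j-3)u_{j-1}+wu_{j-2},
\end{equation}
and (\ref{2.1}) is equivalent to
\[
(j-4)(j-5)F_j+(j-5)(\mathcal D-h)u_{j-3}+(u_{j-4})_{pq}=0 .
\]
For $j=1,2,3$ we obtain $u_1=-\kappa$, $12u_2=w-\kappa^2$ and $12u_3=h-\kappa^3$. The equation with $j=5$ is an identity. For $j=6$ we use
\[
F_6=27\kappa u_5+\kappa^2u_4-6u_3^2,\qquad w_{pq}=\psi_{pp}\psi_{qq}+h^2-\mathcal Dh .
\]
The resonances $4$ and $6$ thus impose, respectively,
\begin{equation}\label{2.3}
\kappa h=0,\qquad 24\kappa(27u_5+\kappa u_4)=\kappa^6-3\kappa^3h+h^2-\psi_{pp}\psi_{qq}.
\end{equation}
For $\kappa=0$ this is the Monge-Amp\`ere condition of \cite{KS}. For $\kappa\ne0$ every pole $x=\psi$ has principal part $\xi^{-2}-\kappa\xi^{-1}$ and satisfies
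\begin{gather}
\psi_{pq}=0,\qquad u_3=-\kappa^3/12,\tag{P1}\\
12u_2=\psi_p\psi_q-\psi_t-\kappa^2,\tag{P2}\\
24\kappa(27u_5+\kappa u_4)=\kappa^6-\psi_{pp}\psi_{qq}.\tag{P3}
\end{gather}

\subsection{Reductions of Equation (\protect\ref{1.1})}\leavevmode

\textbf{Case 1}: Reduction to a system for the invariants. Let $\psi_{pq}=0$, let $g_2,g_3$ depend upon $(t,p)$, and put
\[
V=\wp-\kappa\zeta-\frac{\kappa^2+\kappa^3\xi}{12},\quad L=12g_3\partial_{g_2}+\tfrac23g_2^2\partial_{g_3},\quad \mathcal E=4g_2\partial_{g_2}+6g_3\partial_{g_3}.
\]
The classical formulae for derivatives with respect to the invariants \cite{FS} are
\begin{align*}
L\wp&=2\zeta\wp'+4\wp^2-\tfrac23g_2, & \mathcal E\wp&=2\wp+\xi\wp',\\
L\zeta&=-2\zeta\wp-\wp'+\tfrac16g_2\xi, & \mathcal E\zeta&=\zeta-\xi\wp .
\end{align*}
From $V'=\wp'+\kappa\wp-\kappa^3/12$ and $\wp''=6\wp^2-g_2/2$ we find
\begin{align*}
V'''-12VV'+5\kappa V''
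&=\kappa(12\zeta\wp'+24\wp^2-3g_2)+\kappa^2(12\zeta\wp+6\wp')\\
&\quad+\kappa^3(2\wp+\xi\wp')-\kappa^4(\zeta-\xi\wp)-\tfrac1{12}\kappa^5(1+\kappa\xi)\\
&=(6\kappa L+\kappa^3\mathcal E)V+\kappa\big(g_2-\tfrac1{12}\kappa^4\big)(1+\kappa\xi).
\end{align*}
For $U=V+w/12$, which is (\ref{1.3}), equation (\ref{2.1}) therefore becomes
\begin{equation}\label{2.4}
(\mathcal D+6\kappa L+\kappa^3\mathcal E)V'+\kappa^2g_2+\tfrac1{12}(\psi_{pp}\psi_{qq}-\kappa^6)=0 .
\end{equation}
The functions $1$, $\partial_{g_2}V'=\xi/10+\cdots$ and $\partial_{g_3}V'=\xi^3/7+\cdots$ are linearly independent. Hence (\ref{2.4}) is equivalent to (\ref{1.5}) together with (\ref{1.4}), the dot being read as $\mathcal D$. In particular, all the functions in Theorem \ref{main} are solutions.

System (\ref{1.4}) can be integrated. With $T=e^{-2\kappa^3t}$, the substitution
\begin{equation}\label{2.5}
g_2=\frac{\kappa^4}{12}\,T^2Y(T),\qquad g_3=\frac{\kappa^6}{432}\,T^3\frac{dY}{dT}
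\end{equation}
turns it into $Y_{TT}=6Y^2$. So $Y=\wp(T-T_0;0,C)$ with constants $T_0,C$, or $Y=0$ and we put $C=0$. The discriminant is $g_2^3-27g_3^2=\kappa^{12}T^6C/6912$.

\textbf{\textit{Observations}}: The choice $Y=0$ gives rational solutions with one pole. The other solutions with $C=0$ have a single period $2\pi i/k(t)$, and
\begin{equation}\label{2.6}
V=\frac{k^2}{4\sinh^2(k\xi/2)}-\frac{\kappa k}{2}\coth\frac{k\xi}2+\frac{k^2-\kappa^2}{12}(1+\kappa\xi),\qquad \dot k=\kappa k(k^2-\kappa^2).
\end{equation}
For $k^2=\kappa^2$ this is the profile of the known shock wave \cite{KS,Parkes}:
\begin{equation}\label{2.7}
u=\frac{\kappa^2}{(e^{\kappa\xi}-1)^2}+\frac{w-6\kappa^2}{12},\qquad \psi_{pq}=\psi_{pp}\psi_{qq}=0 .
\end{equation}

For $C\neq0$ the poles form a lattice of varying shape, and some of these solutions are real and smooth. Take $\kappa$ and $T_0$ real, $C>0$ and $Y(0)$ finite. For small $T>0$ the lattice is rectangular, with an imaginary basic period $\omega_2$, and $12g_2<\kappa^4$. Choose
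\[
\psi=\tfrac14\sqrt{\kappa^6-12\kappa^2g_2}\;(z^2-y^2)-\tfrac12\omega_2 .
\]
Then $u$ has no poles for real $x,y,z$. It is real, because the imaginary terms in (\ref{1.3}) cancel by the equation (\ref{3.4}) for the periods. It is a cnoidal wave on a sloping background, with a saddle-shaped front.

\medskip
\textbf{Case 2}: Reduction by the symmetry with the function $c(t)$. In our variables the reduction of \cite[Case 6]{HSPL} is
\[
u=v(t,z,\nu)+\frac{\ddot c}{48c}y^2,\qquad \nu=x+\frac{\dot c}{4c}y^2,
\]
\begin{equation}\label{2.8}
(v_t+v_{\nu\nu\nu}-12vv_\nu+5\kappa v_{\nu\nu})_\nu+\frac{\dot c}{2c}v_\nu+v_{zz}+\frac{\ddot c}{24c}=0 .
\end{equation}

\begin{corollary}\label{red}
Equation (\ref{2.8}) passes the Painlev\'e test if and only if $\kappa=0$ and $c$ is constant. For $\kappa\ne0$ it has a closed-form solution which is not a polynomial in $\nu$ if and only if
\[
(\dot c/c)^2=\kappa^6\big(1-T^2Y(T)\big)\quad\text{for a solution of }Y_{TT}=6Y^2 .
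\]
These solutions are (\ref{1.3}), (\ref{2.5}) with $\psi=\frac{\dot c}{4c}(z^2-y^2)+a(t)z+b(t)$ and arbitrary $a,b$.
\end{corollary}

\begin{proof}
A pole $\nu=\chi(t,z)$ corresponds to $\psi=\chi-\dot cy^2/(4c)$. The first condition (\ref{2.3}) is $\kappa(\chi_{zz}-\dot c/(2c))=0$. For $\kappa=0$ the second is $\dot c\chi_{zz}=0$. The test requires them for arbitrary $\chi$, which proves the first statement. For $\kappa\neq0$ the first condition gives the stated $\psi$, and then $\psi_{pp}\psi_{qq}=(\dot c/c)^2$. Now apply Theorem \ref{main}.
\end{proof}

\begin{corollary}
Let $\kappa\ne0$ and let $u$ be a closed-form solution which is not a polynomial in $x$. If $u$ has a finite limit as $x\to+\infty$, or if $u_z=0$, then $u$ is the single front (\ref{2.7}).
\end{corollary}

\begin{proof}
A finite limit excludes the elliptic and rational cases, and forces $k^2=\kappa^2$ in (\ref{2.6}). If $u_z=0$, then $\psi$ is linear in $y$, so $g_2=\kappa^4/12$ and, by (\ref{1.4}), $g_3=-\kappa^6/216$. These are the invariants for $k=\kappa$.
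\end{proof}

The case $u_z=0$ covers the Kadomtsev-Petviashvili-Burgers and Korteweg-de Vries-Burgers equations.

\section{From many poles to one}

\subsection{Configurations and collisions}

A \emph{configuration} is a set $X=\{x_1,\dots,x_N\}+\Lambda$, where $\Lambda\subset\C$ is a discrete subgroup of rank $0$, $1$ or $2$ and the $x_j$ are incongruent. We call $X$ a \emph{coset} if it is a translate of a subgroup of $\C$. A finite coset is a single point. We write $x_{jl}=x_j-x_l$ and denote by $d(X)$ the least distance between points of $X$. Let $\wp,\zeta$ belong to $\Lambda$, and put $\eta(\Omega)=\zeta(x+\Omega)-\zeta(x)$ for $\Omega\in\Lambda$.

Let $W=\sum_l\wp(x-x_l)$, and let $W_n(a)$ be its coefficient of $(x-a)^{n-2}$ at $a\in X$. The same notation is used for other functions. By parity $\sum_jW_3(x_j)=\sum_jW_5(x_j)=0$. If $G$ differs from $W$ by a constant, Liouville's theorem gives
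\begin{equation}\label{3.1}
G''-6G^2=-12\sum_l\big[G_2(x_l)\wp(x-x_l)+W_3(x_l)\zeta(x-x_l)\big]+\mathrm{const}.
\end{equation}
At a pole, the constant and linear Laurent coefficients of the left side are
\begin{equation}\label{3.2}
-10W_4-6G_2^2\qquad\text{and}\qquad-6W_5-12G_2W_3 .
\end{equation}

\begin{lemma}\label{stat}
If $W_3=0$ on $X$, then $W_5(x_j)=2\sum_{l\ne j}W_2(x_l)\wp'(x_{jl})$. If moreover $W_2$ is constant on $X$, then $X$ is a coset.
\end{lemma}

\begin{proof}
The first statement follows from (\ref{3.1}) and (\ref{3.2}) with $G=W$. For the second take $G=W-W_2$. Then $G''-6G^2$ is constant, so $G$ is a translate of a Weierstrass function.
\end{proof}

Suppose that some poles collide as $s\to0$, each difference being asymptotic to a multiple of a power of $s$. Let $\gamma>0$ be the largest exponent. A \emph{cluster} is a maximal set of two or more poles with $x_{jl}=s^\gamma(a_j-a_l+o(1))$, the $a_j$ being distinct. At a pole $x_j$ of the cluster the colliding poles contribute $s^{-n\gamma}(W_n(a_j)+o(1))$ to $u_n(x_j)$ for $n\geq2$. Here $W$ belongs to the finite configuration $\{a_j\}$. By Lemma \ref{stat}, \emph{no cluster has both $W_3=0$ and $W_2$ constant}.

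The next result is local and needs no assumption of closed form.

\begin{proposition}\label{nocoll}
Let $\kappa\ne0$ and let $u=-(\log f)_{xx}-\kappa(\log f)_x+r$ solve (\ref{1.2}), with $f,r$ holomorphic near a point. Suppose that $f$ is not identically zero on the $x$-line through that point. Then $f$ and $f_x$ do not both vanish there.
\end{proposition}

\begin{proof}
Otherwise we may take $f$ to be a Weierstrass polynomial in $x$ of degree at least two. Its roots are generically simple, because $u_0=1$, so its discriminant vanishes on a hypersurface. Near a generic point of this hypersurface choose a coordinate $s$ which defines it. The roots are holomorphic in a root of $s$ and the other coordinates, and each difference is a power of $s$ times a unit. Take a cluster. By (P1) it has $W_3=0$, so $W_2$ is not constant. Hence some difference $u_2(x_j)-u_2(x_l)$ has exact order $s^{-2\gamma}$.

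Suppose that $s_ps_q\ne0$ at $s=0$. Then $(x_j)_{pq}=0$ excludes fractional powers of $s$ in $x_j$, as one sees from the lowest of them. So $u_2(x_j)$ is bounded by (P2), a contradiction.

Up to an exchange of $p$ and $q$, there remain $s=t-t_0$ and $s=p-p_0(t)$. In the first case put $\lambda=-1$. In the second, $\partial_qx_{jl}$ is independent of $p$ and tends to zero with $s$. Thus the poles of the cluster have a common derivative $\partial_qx_j=b(t,q)$, and we put $\lambda=b+\dot p_0$. In both cases (P2) gives
\[
12\big(u_2(x_j)-u_2(x_l)\big)=\lambda\,\partial_sx_{jl}+O(s^\gamma).
\]
It follows that $\lambda\neq0$, $\gamma=1/3$ and $36(W_2(a_j)-W_2(a_l))=\lambda(a_j-a_l)$. In the second case the $a_j-a_l$ are independent of $q$, so $b_q=0$. Hence in both cases $(x_j)_{pp}(x_j)_{qq}$ is bounded, and (P3) gives $W_5=0$. But Lemma \ref{stat} gives $W_5=\lambda W_2/9$. Thus $W_2=0$, a contradiction.
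\end{proof}

\subsection{Rigidity of the motion of the poles}

For a configuration put
\[
U=W-\kappa\sum_l\zeta(x-x_l)+\alpha x .
\]
A holomorphic family $X(t),\alpha(t)$ is a \emph{$\kappa$-motion} if, for $a\in X(t)$,
\begin{itemize}
\item[(M1)] $U_3(a)=-\kappa^3/12$;
\item[(M2)] $\dot a+12U_2(a)$ is independent of $a$;
\item[(M3)] $27U_5(a)+\kappa U_4(a)$ is independent of $a$.
\end{itemize}
The value $\kappa=0$ is allowed. A configuration is \emph{$\kappa$-admissible} if it occurs in a $\kappa$-motion. Then $X/\rho$ is $\rho\kappa$-admissible for every $\rho\neq0$, with time $t/\rho^3$. Since $U'=W'+\kappa W+\alpha$, we have
\begin{equation}\label{3.3}
U_3=W_3+\kappa W_2+\alpha,\qquad 27U_5+\kappa U_4=27W_5+10\kappa W_4+\tfrac12\kappa^2W_3 .
\end{equation}
Averaging (M1), and applying (M2) to $a$ and $a+\Omega$, we obtain
\begin{equation}\label{3.4}
\alpha=-\frac{\kappa^3}{12}-\frac\kappa N\sum_jW_2(x_j),\qquad \dot\Omega=12N\kappa\,\eta(\Omega)-12\alpha\Omega .
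\end{equation}
With this $\alpha$, condition (M2) is a holomorphic differential equation for configurations modulo translation. Conditions (M1) and (M3) persist when its solutions are continued.

\begin{theorem}\label{rigid}
Every admissible configuration is a coset.
\end{theorem}

The proof needs four lemmas and a standard estimate. If $\omega$ is a shortest period and $\omega,\tau\omega$ is a reduced basis, then $\omega\eta(\omega)$ is bounded and
\[
\zeta_0(x):=\zeta(x)-\frac{\eta(\omega)}\omega x=\frac\pi\omega\sum_n\cot\pi\Big(\frac x\omega+n\tau\Big).
\]
The sum is taken symmetrically. In rank one only $n=0$ occurs, and in rank zero $\zeta_0=1/x$. Consequently, if $d(\Lambda)\ge\frac12$, then $\wp$ and $\wp'$ are bounded by an absolute constant at distance at least $\frac18$ from $\Lambda$. So is $\zeta_0$, provided that $|\mathrm{Im}(x/\omega)|\le\mathrm{Im}\,\tau$ in rank two.

\begin{lemma}\label{compact}
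Let $X_n\ni0$ be $\kappa_n$-admissible, with $N$ and $\kappa_n$ bounded and $\inf d(X_n)>0$. Along a subsequence $\kappa_n\to\kappa_\infty$, and $X_n$ converges locally to a $\kappa_\infty$-admissible configuration with group $\lim\Lambda_n$.
\end{lemma}

\begin{proof}
Rescale so that $d(X_n)\ge1$, and keep the pole $0$ at rest. While $d(X_n(t))\ge\frac12$, the function $U'$ is uniformly bounded at distance $\frac18$ or more from the poles. As $U_2(a)$ is the mean of $U$ on a circle about $a$, we obtain $|\dot a-\dot a'|\le M|a-a'|$ for all poles, with $M$ independent of $n$. By Gronwall's inequality the motions exist in a fixed disc, in which they change distances by a factor of at most two. By Montel's theorem a subsequence converges to a holomorphic family of configurations; each class modulo $\Lambda_n$ either converges or leaves every compact set.

The series $U''=\sum_{a\in X_n}[6(x-a)^{-4}-2\kappa(x-a)^{-3}]$ has uniformly small tails, and (M1) at $0$ fixes $U'$. So $U-U_2(0)$ converges to the corresponding function of the limit, and (M1)--(M3) pass to the limit.
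\end{proof}

\begin{lemma}\label{zero}
A $0$-admissible configuration is a coset.
\end{lemma}

\begin{proof}
Here $\alpha=0$, $\Lambda$ is constant and $W_3=0$. Also $W_5=0$, since its values are equal and have zero sum. By Lemma \ref{stat},
\[
\frac{d}{dt}W_2(x_j)=-12\sum_{l\ne j}\wp'(x_{jl})\big(W_2(x_j)-W_2(x_l)\big)=6W_5(x_j)=0 .
\]
Thus the $x_{jl}$ are affine in $t$, and the identities $W_3(x_j)=0$ and $W_2(x_j)=\mathrm{const}$ extend to all $t\in\C$. If two velocities differ, there is a collision at some complex time. It yields a cluster with $W_2=W_3=0$, which is impossible. Hence $W_2$ is constant on $X$, and Lemma \ref{stat} applies.
\end{proof}

\begin{lemma}\label{sparse}
A $\kappa$-admissible configuration is a coset if $|\kappa|d(X)$ exceeds a constant depending only upon $N$.
\end{lemma}

\begin{proof}
Rescale so that $d(X)=1$. In rank two take the $x_j$ in one reduced period parallelogram. Put $G=W-W_2(x_1)$, and let $\epsilon$ be the maximum of $|G_2|$ and $|W_3|$ on $X$. Then $\epsilon=O(1)$, all implied constants depending only upon $N$. In (\ref{3.1}) we may replace $\zeta$ by $\zeta_0$, because $\sum W_3(x_l)=0$. Then (\ref{3.2}) gives
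\[
W_4(x_j)-W_4(x_1)=O(\epsilon),\qquad W_5(x_j)=O(\epsilon).
\]
For $|\kappa|\geq1$, condition (M3), (\ref{3.3}) and $\sum W_3(x_l)=0$ now give $W_3=O(\epsilon/|\kappa|)$, while (M1) gives $G_2=O(\epsilon/|\kappa|)$. For large $|\kappa|$ this forces $\epsilon=0$, and Lemma \ref{stat} applies.
\end{proof}

\begin{lemma}\label{rest}
Let $\kappa\ne0$. If all poles of a $\kappa$-motion have the same velocity, then $X$ is a coset.
\end{lemma}

\begin{proof}
Add a constant to $U$ so that $U_2=5\kappa^2/12$ at all poles, and put $F=U''-6U^2+5\kappa U'+6\kappa^2U$. At a pole let $e_4=U_4-\kappa^4/240$ and $e_5=U_5-\kappa^5/720$. Formula (\ref{2.2}) gives $F_0=\dots=F_3=0$ and
\[
F_4=-10e_4,\qquad F_5=22\kappa e_4-6e_5,\qquad F_6=27\kappa e_5+\kappa^2e_4 .
\]
So $F$ is entire and $F''+9\kappa F'+20\kappa^2F$ vanishes on $X$.

Suppose that $F=0$. The classical substitution $U=\kappa^2s^2Y(s)$, $s=e^{-\kappa x}$ (see \cite{Kud}) gives $Y=\wp(s-s_0;0,C)$. Since $d(X)>0$ we have $C=0$, and $X$ is a coset.

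Suppose that $F\ne0$. If $\Lambda\neq0$, then $U$ is $\Lambda$-periodic, so $F$ is bounded and hence a nonzero constant, which is impossible. Thus $\Lambda=0$ and $F$ is a polynomial of degree at most two, whence $N\le2$. For $N=2$ the two values of $W_2$ are equal and those of $W_3$ are not, contrary to (M1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\kappa\ne0$ and suppose that $X$ is not a coset. Recall that a nonconstant regular function on an irreducible algebraic variety omits only finitely many values.

\textbf{Case 1}: $\Lambda=0$. In the coordinates $x_{j1}$ the equation of motion and the conditions (M1), (M3) are regular rational expressions. The Zariski closure of the trajectory, in the space of distinct points, is therefore irreducible and invariant, and it consists of admissible configurations. On it $d(X)$ is bounded below. Indeed, otherwise we move one point of a closest pair to $0$ and divide by $d(X)$; Lemma \ref{compact} then gives a finite $0$-admissible set with at least two points, contrary to Lemma \ref{zero}. So every $x_{jl}$ is constant, contrary to Lemma \ref{rest}.

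It follows that there is $R=R(N,\kappa)$ such that all $\kappa$-admissible configurations which are not cosets satisfy
\begin{equation}\label{3.5}
d(\Lambda)\le R\,d(X)\le R^2 .
\end{equation}
The second inequality is Lemma \ref{sparse}. If the first failed for every $R$, the same rescaling would give a finite admissible set with at least two points.

\textbf{Case 2}: $\Lambda=(2\pi i/k)\Z$. Use the coordinates $k$ and $E_j=e^{kx_{j1}}$. Now $U$ is $\alpha_0x$ plus a rational function of $e^{kx}$, and $\dot k=12\alpha_0k$. Hence the terms linear in $x_{j1}$ cancel in $\dot E_j/E_j$, and the system is again algebraic. The cosets are given by $E_j^N=1$ for all $j$. So (\ref{3.5}) holds on a nonempty Zariski open subset of the closure of the trajectory. There $k$ stays away from $0$ and is therefore constant. Then each $E_j$ with $j>1$ stays away from $1$ and is constant. This contradicts Lemma \ref{rest}.

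\textbf{Case 3}: $\Lambda=\Z\omega_1+\Z\omega_2$, with $\tau=\omega_2/\omega_1$ in the upper half-plane $\mathbb H$. By (\ref{3.4}) and Legendre's relation,
\[
\dot\tau=-24\pi iN\kappa/\omega_1^2\ne0,
\]
and we take $\tau$ as the time. Cosets are defined by the analytic conditions of Lemma \ref{stat}, so they can occur only at isolated times. By continuity (\ref{3.5}) holds along every continuation of the motion. While $\tau$ stays in a compact set, (\ref{3.4}) and (\ref{3.5}) bound $\omega_1^2\alpha$ and hence $d\log\omega_1/d\tau$. The configuration thus stays in a compact set of configurations modulo translation, and the motion extends over all of $\mathbb H$.

We next use a known argument for holomorphic sections over Teichm\"uller spaces; compare \cite{EK}. For $j>1$ the torus $\C/(\Z+\tau\Z)$ with the marked points $0$ and $x_{j1}/\omega_1$ defines a holomorphic map from $\mathbb H=T_{1,1}$ to the Teichm\"uller space $T_{1,2}$. By Royden's theorem the Teichm\"uller and Kobayashi metrics coincide (see \cite{EKK}), so this map does not increase Teichm\"uller distances. Any two of our tori are therefore related by a quasiconformal map which respects the marked points, is homotopic to the real-linear map and has no greater dilatation. The extremal map between tori is unique up to translation, so it is the real-linear map. Thus \emph{the real coordinates of every $x_{jl}$ in the basis $\omega_1,\omega_2$ are constant}.

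These coordinates are rational. Indeed, at the points $\tau\in SL_2(\Z)i$ the lattice is square, and (\ref{3.5}) shows that the $SL_2(\Z)$-orbit of the pair of coordinates avoids a neighbourhood of zero in $\mathbb R^2/\Z^2$. The orbit of a point which is not rational is dense.

Let $a\ne a'$ be poles, and choose the basis so that $a'-a\in\mathbb Q\omega_1$. Let $\tau\to i\infty$. Then $|\omega_1|=d(\Lambda)$ is bounded, and $(X-a)/\omega_1$ converges to the set of its real points, which does not depend upon $\tau$. By Lemma \ref{compact} this set is admissible of rank one. By Case 2 or Lemma \ref{zero} it is a group, so $2a-a'\in X$. Hence $X$ is symmetric about each of its points, and $W_3=0$. By (M1) $W_2$ is constant, so $X$ is a coset after all.
\end{proof}

\subsection{The transverse variables}

From now on $\kappa\neq0$.

\begin{proposition}\label{trans}
Let $u=W-\kappa\sum_l\zeta(x-x_l)+r$ solve (\ref{1.2}), where $r$ is a polynomial in $x$, and $r$ and the configuration depend holomorphically upon $(t,p,q)$. Then $u$ is given by (\ref{1.3})--(\ref{1.5}).
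\end{proposition}

\begin{proof}
If $\Lambda\ne0$, then (P1) makes $r_x$ constant on $x_1+\Lambda$, so $r_x=\alpha$ is independent of $x$. If $\Lambda=0$, the expansion of (\ref{1.2}) at $x=\infty$ shows that $\deg r\le2$ and that the coefficient $\beta$ of $x^2$ satisfies
\begin{equation}\label{3.6}
\beta_{pq}=72\beta^2 .
\end{equation}

\emph{Step 1. After a possible exchange of $p$ and $q$, all differences of poles are independent of $q$.} For $\Omega\in\Lambda$ the quantity $u_2(x_j+m\Omega)$ is affine in $m\in\Z$. Hence (P2) gives
\[
\Omega_p\Omega_q=0,\qquad \Omega_p\partial_qx_j+\Omega_q\partial_px_j-\Omega_t=12\big(\alpha\Omega-N\kappa\eta(\Omega)\big).
\]
A group is not the union of two proper subgroups, so we may assume that $\Omega_q=0$ for all periods. If some $\Omega_p\ne0$, then $\partial_qx_j$ is independent of $j$, as required. Otherwise $\Lambda$ depends only upon $t$, and so does $\alpha$ when $\Lambda\neq0$.

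In this remaining case write $x_j=A_j(t,p)+B_j(t,q)$, by (P1). Suppose that for some $t$, now fixed, both $A_1-A_2$ and $B_1-B_2$ are nonconstant. If $\Lambda=0$, then (P1) at any two poles expresses $r_x$, and hence $\beta$, rationally in $x_1,\dots,x_N$. In every case, then, $u_2(x_j)-u_2(x_l)$ is a definite function $\Phi_{jl}(x_1,\dots,x_N)$. It changes by a constant when a period is added to one argument.

By (P2), the function $q\mapsto\Phi_{jl}(A+B(q))$ lies, for every $p$, in the span of $1$, the $\partial_qB_i$ and the $\partial_tB_i$. Interpolation in this finite-dimensional space gives points $q_m$ and holomorphic functions $\lambda_m$ with $\sum\lambda_m=1$ such that
\begin{equation}\label{3.7}
\Phi_{jl}(A+B(q))=\sum_m\lambda_m(q)\,\Phi_{jl}(A+B(q_m)).
\end{equation}
Because $\sum\lambda_m=1$, the difference of the two sides is a rational function of $A$ on the algebraic group $(\C/\Lambda)^N$. Let $\mathcal A$ be the Zariski closure of the curve $p\mapsto(A,A_p)$ in $(\C/\Lambda)^N\times\C^N$. Wherever the poles are distinct, (\ref{3.7}) and $u_3=-\kappa^3/12$ hold on $\mathcal A$. If $\Lambda=0$, so does (\ref{3.6}), written by the chain rule for each of the rational expressions of $\beta$.

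Consider the nonempty Zariski open subset of $\mathcal A$ on which each $A+B(q_m)$ has distinct entries. On it $A_1-A_2$ takes all but finitely many values in $\C/\Lambda$. Fix a point of it with $A_1-A_2\equiv B_2(q_*)-B_1(q_*)$ for some $q_*$. As $s=q-q_*\to0$, the points $A_j+B_j(q)$ collide. Take a cluster and put $\delta=s^\gamma$. By (\ref{3.7}) all $\Phi_{jl}$ stay bounded.

We claim that $\delta^3r_x\to0$ on the cluster. This is clear if $\Lambda\ne0$. If $\Lambda=0$, the expression of $\beta$ through two poles of the cluster has second derivatives $O(\delta^{-6})$ in $x_1,\dots,x_N$. So $\beta=O(\delta^{-3})$ by (\ref{3.6}), and $\delta^3r_x$ varies by $O(\delta)$ over the cluster. By (P1) its limit is $-W_3(a_j)$ for every $j$, and these numbers have zero sum. This proves the claim. The cluster therefore has $W_3=0$ and $W_2$ constant, which is impossible.

Thus each $x_{jl}$ is independent of $p$ or of $q$. If two equivalence relations together contain all pairs, one of them contains all pairs. This completes Step 1.

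\emph{Step 2. If $\Lambda=0$, then $\beta=0$.} For $N\ge2$, $\beta$ is a function of the $x_{jl}$, so $\beta_q=0$ and (\ref{3.6}) applies. For $N=1$ put $P=(x_1)_{pp}$ and $Q=(x_1)_{qq}$, so that $P_q=Q_p=0$. By (P3), $24\kappa^2\beta=\kappa^6-PQ$, and by (\ref{3.6}) $\beta^2$ is a nonzero constant multiple of $P_pQ_q$. If $\beta\ne0$, this gives the contradiction
\[
0=(\log\beta)_{pq}=-\frac{\kappa^6P_pQ_q}{(\kappa^6-PQ)^2}\neq0 .
\]

\emph{Step 3.} Now $u-U$ is independent of $x$, with $\alpha$ given by (\ref{3.4}), and all poles have the same $q$-derivative $b(t,q)$. For any two poles (P2) gives
\[
(\partial_t-b\partial_p)(a-a')=-12\big(U_2(a)-U_2(a')\big).
\]
The right side is independent of $q$, so $b_q\,\partial_p(a-a')=0$. Hence $a_{pp}a_{qq}$ is the same at all poles, and (P3) implies (M3). Along each integral curve of $\partial_t-b\partial_p$ the poles therefore perform a $\kappa$-motion. By Theorem \ref{rigid} they form a coset, and after enlarging $\Lambda$ we have $N=1$.

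Conditions (P1) and (P2) now give (\ref{1.3}) with $\psi=x_1$ and invariants independent of $q$, so (\ref{2.4}) applies. If $b_q\ne0$, the invariants are also independent of $p$. If $b_q=0$, then (\ref{2.4}) gives $g_2=\kappa^4/12$ and $g_3=-\kappa^6/216$. In both cases they depend only upon $t$, and (\ref{1.4}), (\ref{1.5}) hold.
\end{proof}

\subsection{Proof of Theorem \protect\ref{main}}

Let $u$ be a solution of type (W). If it has no poles in $x$, it is a polynomial. Otherwise, after shrinking $D$, its poles form a holomorphic configuration. The function $u-W+\kappa\sum\zeta(x-x_l)$ is entire and has an elliptic derivative of some order, so it is a polynomial. Proposition \ref{trans} applies.

Let $u$ be of type (E). We may assume that the functions $k_i$ are linearly independent over $\mathbb Q$. Then $x$ and the $E_i=e^{k_ix}$ are algebraically independent over the field $K$ of meromorphic functions on $D$. The substitutions $E_i\mapsto\theta_iE_i$, with constants $\theta_i\ne0$, commute with all derivatives and so map solutions to solutions.

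Let $f$ be the product of the distinct irreducible factors of the denominator of $u$ in $K[x,E^{\pm1}]$. No such factor divides its own $x$-derivative, for the quotient would lie in $K$ and the factor would be a unit. A generic zero of $f$ is thus a simple zero in $x$ after a suitable substitution, and the principal part there is $\xi^{-2}-\kappa\xi^{-1}$. It follows that
\begin{equation}\label{3.8}
u=-(\log f)_{xx}-\kappa(\log f)_x+r,\qquad r\in K[x,E^{\pm1}].
\end{equation}

Take $\theta_i=\rho^{m_i}$ with $m\in\Z^n$ and let $\rho\to\infty$. The logarithmic terms tend to those of $f_\Gamma$, the part of $f$ on the corresponding face $\Gamma$ of its Newton polytope in $E$. If $r$ had terms of positive degree in $\rho$, its leading part $r_*$ would satisfy $(r_*^2)_{xx}=0$. This is impossible, since all frequencies in $r_*^2$ are nonzero. As $m$ is arbitrary, $r\in K[x]$. Moreover (\ref{3.8}) remains a solution, with the same $r$, when $f$ is replaced by any $f_\Gamma$. There are three cases.

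\textbf{Case 1}: The polytope is a point. Then $u$ is rational in $x$. It is a polynomial, or Proposition \ref{trans} applies.

\textbf{Case 2}: The polytope is a segment. We may write $f=f(x,E)$ with $E=e^{kx}$. Fix a generic point of $D$. By Proposition \ref{nocoll}, applied after every substitution $E\mapsto\theta E$, the functions $f$ and $f_x+kEf_E$ have no common zero in $\C\times\C^*$. So the curve $f=0$ is smooth, and the form $dE/E-k\,dx$ has no zero on it.

Suppose that $x$ and $E$ are both nonconstant on a component. On its compactification the form has a pole of order at least two at each pole of $x$, and a simple pole at every other added point. There are at least two added points, since $E$ has a zero and a pole. The total order of the poles is thus at least three, so the form has a zero, a contradiction. Hence each component is given by $x=\mathrm{const}$ or $E=\mathrm{const}$. Components of the second kind exist and would meet any of the first kind. So $f$ depends only upon $E$, and Proposition \ref{trans} applies with a group of rank one.

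\textbf{Case 3}: The polytope has two edges which are not parallel. By Case 2 each edge gives a solution with the profile (\ref{2.6}). Their wave numbers $k$ and $\tilde k$ are nonzero integer multiples of the primitive frequencies of the edges, and so are independent over $\mathbb Q$. Both solutions have the same polynomial $r$, whence
\[
\kappa(k^2-\kappa^2)=12\,r_x=\kappa(\tilde k^2-\kappa^2).
\]
This gives $k=\pm\tilde k$, a contradiction. The proof is complete. \qed

\section{Conclusion}

The reduction studied in \cite{HSPL} passes the Painlev\'e test only when it is the Kadomtsev-Petviashvili equation, so it gives no evidence for the integrability of (\ref{1.1}). In the viscous case the compatibility conditions prevent collisions of poles, and they force the poles of a closed-form solution to be a single point, a single row or a single lattice. All three possibilities occur, and all are contained in (\ref{1.3}).

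We have not classified all meromorphic solutions. The known travelling waves with profile $\kappa^2e^{-2\kappa\xi}\wp(e^{-\kappa\xi}-s_0;0,C)$, $C\neq0$, \cite{KS,Kud} are meromorphic of infinite order and lie outside the classes (E) and (W). Whether further meromorphic profiles exist is left open.

\end{document}
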